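\documentclass[aps,prb,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Thermodynamic consistency of energy, virial, and compressibility routes:
An exact proof for a completion of the linearized Debye--H\"uckel theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completion of the linearized Debye--H\"uckel theory is constructed in which the energy, virial, and compressibility routes agree exactly, in any dimensionality and for any short-range potential of mild regularity, hard cores included. It derives from a free-energy functional, has no fitted parameter, and has a convergent virial series. The same construction completes the hypernetted-chain approximation and gives fully consistent theories that are exact to any prescribed order in density. For dilute mixtures, the chemical-potential route and all Kirkwood--Buff relations are shown to hold as well.
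\end{abstract}

\maketitle

An approximate pair correlation function usually predicts several equations of state at once. The energy, virial, and compressibility routes are equivalent only because of exact relations that an approximation need not respect.\cite{Hansen}

A few theories reconcile the first two routes. They include the hypernetted-chain (HNC) approximation,\cite{Morita} the mean-spherical approximation for soft potentials,\cite{Santos07} and the linearized Debye--H\"uckel (LDH) theory, for which Santos, Fantoni, and Giacometti\cite{SFG} gave a proof valid for any potential and dimensionality. Such agreement is known to follow from the existence of a free-energy functional.\cite{functional} None of these theories satisfies the compressibility route.\cite{Manzano} That route is normally recovered by tuning a closure at each state point,\cite{tuned} or by solving a differential equation for a closure parameter, as in the self-consistent Ornstein--Zernike approximation\cite{SCOZA} and the hierarchical reference theory (HRT).\cite{HRT} Attempts to unify the last two have addressed the energy, free-energy, and compressibility routes,\cite{Reiner} and functional renormalization has been used to reduce the discrepancy with the virial route numerically.\cite{FRG} We know of no approximation in which all three routes have been proved to agree for general potentials.

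In this Communication we construct such approximations. We add to the LDH or HNC free energy a correction built up shell by shell in wave number, and define the pair correlation function as the functional derivative of the sum. One prescription serves for all potentials and states, and we prove that it converges.

Let $\phi(\rr)=\phi(-\rr)$ be a pair potential in $d$ dimensions, bounded from below and not necessarily spherical. We assume that, at every inverse temperature $\beta$, the Mayer function $f=e^{-\beta\phi}-1$ is integrable and Lipschitz near $\rr=0$, and that $(1+r)\nabla f$ is a finite measure. This covers hard spheres, square wells, the three-dimensional Lennard-Jones potential, the Gaussian core model, and the penetrable square well (PSW). We write $g=1+h=(1+f)y$ for the pair correlation function, $y=1+w$ for the cavity function, and $S(\kk)=1+\rho\widetilde h(\kk)$ for the structure factor at density $\rho$. A tilde denotes the Fourier transform, $\int_\kk\equiv\int d\kk/(2\pi)^d$, and a prime denotes $\partial/\partial\rho$. The three routes to the pressure $P$ and the energy per particle $u$ are
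\begin{gather}
\frac{\beta P}{\rho}=1+\frac{\rho}{2d}\int d\rr\,y\,\rr\cdot\nabla f,\label{virial}\\
u=\frac{d}{2\beta}-\frac{\rho}{2}\int d\rr\,y\,\frac{\partial f}{\partial\beta},\label{energy}\\
(\beta P')^{-1}=S(0).\label{compr}
\end{gather}
We look for a free energy per unit volume, in units of $k_BT$, of the form
\begin{equation}
\cA=\cA_{\rm id}-\tfrac12\rho^2\ft(0)-R(\rho;f),
\end{equation}
with $\cA_{\rm id}$ the ideal term, such that
\begin{gather}
\delta R=\frac{\rho^2}{2}\int d\rr\,w\,\delta f,\label{var}\\
R(\rho;f^\alpha)=\alpha^{-d}R(\alpha^d\rho;f),\qquad f^\alpha(\rr)\equiv f(\rr/\alpha),\label{scale}\\
\rho S(0)=\frac{\rho}{1-\rho\ft(0)-\rho R''}.\label{sum}
\end{gather}
Varying $\beta$ in Eq.~\eqref{var} gives Eq.~\eqref{energy}, and varying $\alpha$ in Eq.~\eqref{scale} gives Eq.~\eqref{virial}; both steps are justified below for discontinuous $f$. Since $\beta P'=\rho\cA''$, Eq.~\eqref{sum} is Eq.~\eqref{compr}. The difficulty is that Eqs.~\eqref{var} and \eqref{sum} form a nonlinear differential equation for $R$ in the space of Mayer functions, whose solution must have an integrable $w$.

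We start from a \emph{parent} theory $(R^0,w^0)$ that obeys Eqs.~\eqref{var} and \eqref{scale} only. Its structure factor at the origin is written as $\rho S^0(0)=\Sigma(\rho,\ft(0);f)$, where the variable $s$ in $\Sigma(\rho,s;f)$ carries the explicit dependence on $\ft(0)$. For LDH, $\widetilde w^0=\rho\ft^2/(1-\rho\ft)$ and
\begin{equation}
R^0=-\frac12\int_\kk\left[\ln(1-\rho\ft)+\rho\ft+\tfrac12\rho^2\ft^2\right],\qquad
\Sigma=\frac{\rho}{1-\rho s}+\rho^2\int d\rr\,fw^0 .\label{LDH}
\end{equation}
For HNC, $R^0$ is given by Morita's free energy\cite{Morita} and $\Sigma=\rho/[1-\rho s-\rho\int d\rr\,(c-f)]$, where $c$ is the direct correlation function. A third parent, LDH$_N$, is obtained from Eq.~\eqref{LDH} by replacing the terms through $\rho^N$ in $R^0$ with those of the exact Mayer series $R^{\rm ex}$, and the terms through $\rho^N$ in $\Sigma$ with those of $\rho/(1-\rho s-\rho R^{{\rm ex}\prime\prime})$. This gives the correct $S^0(0)$ because the Mayer series obeys Eq.~\eqref{sum} order by order.\cite{Hansen} We require of any parent the following properties, shared by these three:
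\begin{equation}
\begin{gathered}
\Sigma(\rho,\alpha^ds;f^\alpha)=\alpha^{-d}\Sigma(\alpha^d\rho,s;f),\qquad
R^0(\rho;0)=0,\qquad\Sigma(\rho,s;0)=\frac{\rho}{1-\rho s},\\
R^0=O(\rho^3),\qquad\Sigma=\rho+\rho^2s+O(\rho^3).
\end{gathered}\label{parent}
\end{equation}
Fix a finite $p\ge8d$ (and $p\ge N^2$ for LDH$_N$). Let $X_0$ be the space of even complex functions in $L^1\cap L^p$, and $Y$ the space of continuous functions in $L^1\cap L^\infty$. We call a parent \emph{regular} on a set of triples $(\rho,s,f)$ if, on a neighborhood of fixed width of that set in $\mathbb C^2\times X_0$, $R^0$ and $\Sigma$ are bounded and holomorphic, and so are their functional derivatives as elements of $Y$. All three parents are regular on bounded sets of $(s,f)$ when $|\rho|$ is small.\cite{noteLDH,noteHNC,noteN}

The completion is defined as follows. Choose once and for all a number $0<q\le\frac12$ and a smooth $\psi\ge0$, supported in $[1,2]$, with $\int\psi(x)\,dx/x=1$. Define the Schwartz functions $K_\ell$ and $\Psi_\ell$, and the short-wavelength part $f_\ell$ of $f$, by
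\begin{equation}
\widetilde K_\ell(\kk)=\int_{\ell k}^\infty\psi(x)\frac{dx}{x},\qquad
\widetilde\Psi_\ell(\kk)=\psi(\ell k),\qquad f_\ell=f-K_\ell*f .
\end{equation}
Introduce an auxiliary amplitude $\lambda$ and, for a function $C(\rho,\lambda)$, the defect
\begin{equation}
D(\rho,s;f;C)=\frac12\left[\frac{\rho}{1-\rho s-\rho R^{0\prime\prime}(\rho;f)-\rho C''}-\Sigma(\rho,s;f)\right]-\lambda\frac{\partial C}{\partial\lambda}.\label{defect}
\end{equation}
The correction $C(\ell)=C(\ell;\rho,\lambda;f)$ is obtained by iterating, from $C=0$, the equation
\begin{equation}
C(\ell)=\int_0^\ell\frac{d\tau}{\tau}\int_\kk\psi(\tau k)\int_0^{\ft(\kk)}ds\,\lambda\,
D\bigl(\rho,\lambda s;\lambda f_{q\tau};C(q\tau)\bigr).\label{flow}
\end{equation}
Finally we set, at $\lambda=1$,
\begin{equation}
R=R^0+C(\infty),\qquad w(\rr)=w^0(\rr)+\frac{2}{\rho^2}\frac{\delta C(\infty)}{\delta f(\rr)}.\label{theory}
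\end{equation}
In words, each shell $k\sim1/\tau$ is switched on against the defect left by the shorter wavelengths. The shell $k\to0$ comes last, so the derivative of $C$ with respect to it is the defect of the finished theory. This is what will yield Eq.~\eqref{sum}.

Let $I$ be the closed interval spanned by the values of $\ft$, and let $\cF=\{f-\theta K_\ell*f:\ 0\le\theta\le1,\ \ell>0\}$. Our main result is the following.

\emph{The iteration converges, and $R$ is analytic in $\rho$ on $[0,\rho_1]$, in each of these cases:}
\begin{itemize}
\item[(a)] \emph{The parent is LDH, HNC, or LDH$_N$, $q$ is arbitrary, and $\rho_1$ is small enough.}
\item[(b)] \emph{The parent is LDH, $q$ is arbitrary, $\phi$ is bounded, $\rho_1=x_1/\beta$ with $1+x_1\widetilde\phi(\kk)>0$ for all $\kk$, and $\beta$ is small enough.}
\item[(c)] \emph{The parent is regular on $[0,\rho_1]\times I\times\cF$, the quantity $1-\rho s-\rho R^{0\prime\prime}$ has a positive lower bound there, and $q$ is small enough.}
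\end{itemize}
\emph{In each case $w$ is integrable and is continuous for $\rr\ne0$, Eqs.~\eqref{var}--\eqref{sum} hold, and the three routes \eqref{virial}--\eqref{compr} hold exactly with the pressure and energy derived from $\cA$.}

Case (a) implies that the virial series converges. Case (b) covers the high-temperature regime for which LDH is intended, at any value of $\beta\rho$ below its instability. Case (c) requires no small physical parameter. For LDH, its regularity condition holds whenever $\rho_1\max I<1$.\cite{noteLDH} If $\ft\le0$, then $R^{0\prime\prime}\le0$ on $\cF$ and (c) applies to every $\rho_1$.

We first prove convergence. Let $X\subset X_0$ be the Banach space with norm
\begin{equation}
\|f\|=\|f\|_1+\|f\|_p+\|k^{1/4}\ft\|_2+\sup_{\tau\le1}\tau^{-1/2}\left|\int d\rr\,\Psi_\tau f\right| .
\end{equation}
Our Mayer functions belong to $X$. The third term is finite because $f$ is bounded and of bounded variation, and the fourth because $\int\Psi_\tau=0$ and $|f(\rr)-f(0)|\le Mr$. Here and below $M$ denotes constants that may change from line to line. All estimates will be uniform for $f$ in a small complex ball of $X$ around the given Mayer function.

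Put $z=(\rho,\lambda)$ and $\cD=(\partial_\rho^2,\partial_\lambda)$. Write $\lambda D(\rho,\lambda s;\lambda\bar f;C)=F(z,s,\bar f,J)$ with $J=\cD C$, and
\begin{equation}
\langle\Phi\rangle_\tau=\int_\kk\psi(\tau k)\int_0^{\ft(\kk)}ds\,\Phi(s).
\end{equation}
With $\dot C=\tau\,\partial C/\partial\tau$, Eq.~\eqref{flow} reads
\begin{equation}
\dot C(\tau)=\bigl\langle F(z,\cdot,f_{q\tau},J(\tau))\bigr\rangle_\tau,\qquad
J(\tau)=\int_0^{q\tau}\frac{dt}{t}\,\cD\dot C(t).\label{flow2}
\end{equation}
Suppose that $F$ and $\delta F/\delta\bar f\in Y$ are bounded and holomorphic, with $|\partial F/\partial J|\le B$, when $|J|<\eta$ and $z$, $s$, $\bar f$ lie within a distance $\kappa$ of $[0,\rho_1]\times\{1\}$, $I$, and $\cF$, respectively. Let $\epsilon(\ell)$ be the supremum of $|F(z,s,f_\ell,0)|$ there. By Eq.~\eqref{parent}, $F$ vanishes at $\bar f=0$, $J=0$. Since $f_\ell\to0$ in $X_0$ as $\ell\to0$, $\|f_\ell\|_2\le M\ell^{1/4}$, and $Y\subset L^2$, we have
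\begin{equation}
\epsilon(\ell)\le M\min(1,\ell^{1/4}).\label{eps}
\end{equation}

Two more estimates are needed. First, if $\Phi$ is holomorphic in the above neighborhood of $I$, then $\int_0^s\Phi=\Phi(0)s+O(|s|^2\sup|\Phi|)$. For $\tau\le1$, the last two terms of $\|f\|$ bound the shell integrals of $\ft$ and $|\ft|^2$ by $M\tau^{1/2}$. For $\tau\ge1$, the shell has volume $O(\tau^{-d})$. Hence
\begin{equation}
|\langle\Phi\rangle_\tau|\le M\omega(\tau)\sup|\Phi|,\qquad\omega(\tau)\equiv\min(\tau^{1/2},\tau^{-1/2}).\label{shell}
\end{equation}
Second, we control the derivatives $\cD$ on shrinking domains, as in the abstract Cauchy--Kovalevskaya theorem.\cite{Nirenberg} Let $\Omega_\tau$ be the neighborhood of $[0,\rho_1]\times\{1\}$ of width $\frac\kappa2[1+(1+\tau^{1/8})^{-1}]$, and let $\|\cdot\|_{(\tau)}$ be the supremum on it. If $\tau\ge2t$, the widths of $\Omega_t$ and $\Omega_\tau$ differ by at least $M^{-1}\max[\omega(t),\omega(\tau)]^{1/4}$. Cauchy's inequality then gives, for $H$ holomorphic on $\Omega_t$,
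\begin{equation}
\|\cD H\|_{(\tau)}\le M\min\left[\omega(t)^{-1/2},\omega(\tau)^{-1/2}\right]\|H\|_{(t)}.\label{cauchy}
\end{equation}
The delay $q\le\frac12$ is what makes Eq.~\eqref{cauchy} applicable in Eq.~\eqref{flow2}. As long as the iterates $J_n$ remain smaller than $\eta$, they satisfy
\begin{equation}
\|J_{n+1}(\tau)\|_{(\tau)}\le M\int_0^\tau\frac{dt}{t}\,\omega(t)^{1/2}\left[\epsilon(qt)+B\|J_n(t)\|_{(t)}\right],\label{gronwall}
\end{equation}
where $M$ is independent of $q$, $B$, $\epsilon$, and $\eta$. Because $\int_0^\infty\omega^{1/2}dt/t=8$, Gr\"onwall's argument shows that they all remain so, provided that
\begin{equation}
Me^{8MB}\int_0^\infty\frac{dt}{t}\,\omega(t)^{1/2}\epsilon(qt)<\eta.\label{small}
\end{equation}
Differences of successive iterates obey Eq.~\eqref{gronwall} without $\epsilon$, and so are $O[(8MB)^n/n!]$. The iteration therefore converges uniformly, with $\|\dot C(\tau)\|_{(\tau)}\le M\omega(\tau)$. In particular, $C(\infty)$ is holomorphic in $z\in\Omega_\infty$ and in $f$.

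We now check these suppositions in the three cases. In case (c), they hold for small $\kappa$ and $\eta$, and the integral in Eq.~\eqref{small} tends to zero with $q$ by Eq.~\eqref{eps}.

In case (a), we use $x=\rho/\rho_1$ in place of $\rho$, with $\kappa=1$. The term $\rho C''$ becomes $x\,\partial_x^2C/\rho_1$, so we may take $\eta=\rho_1/8$ and $B=O(1)$. Equation~\eqref{parent} gives $\epsilon=O(\rho_1^3)$, and Eq.~\eqref{small} holds for small $\rho_1$. Here the neighborhoods of $I$ and $\cF$ can be enlarged to the disk $|s|<2\|f\|+1$ and a ball of $X_0$, so that all constants depend on $f$ only through $\|f\|$.

In case (b), we use $x=\beta\rho$, $s/\beta$, and $f/\beta$ as variables, noting that $f/\beta\to-\phi$ in $X$. The functional $R^0$ is unchanged, and $F$ becomes
\begin{equation}
\frac\lambda2\left[\frac{x}{1-x\lambda s-\beta x\,\partial_x^2(R^0+C)}-\frac{x}{1-x\lambda s}\right]-\beta\lambda^2\frac{\partial(R^0+C)}{\partial\lambda},\label{highT}
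\end{equation}
with $R^0$ evaluated at $\lambda\bar f$. Taking $I$ and $\cF$ to be those of $-\phi$, and $\eta=1$, we find that $B$ and $\epsilon$ are $O(\beta)$. Thus Eq.~\eqref{small} holds for small $\beta$.

We turn to the functional derivative. Let $\delta f\in X$ be bounded. Differentiation of Eq.~\eqref{flow2} gives
\begin{gather}
\delta\dot C(\tau)=\nu(\tau)+\Gamma(\tau)\cdot\int_0^{q\tau}\frac{dt}{t}\,\cD\,\delta\dot C(t),\qquad
\Gamma(\tau)=\langle\partial F/\partial J\rangle_\tau,\label{lin}\\
\nu(\tau)=\int_\kk\psi(\tau k)F\bigl(z,\ft(\kk),f_{q\tau},J(\tau)\bigr)\,\delta\ft(\kk)
+\int d\rr\left\langle\frac{\delta F}{\delta\bar f(\rr)}\right\rangle_{\!\tau}(\delta f)_{q\tau}(\rr).\label{source}
\end{gather}
Iterating Eq.~\eqref{lin}, we get $\delta C(\infty)=\int_0^\infty U_\tau\nu(\tau)\,d\tau/\tau$. The operator $U_\tau$ acts on the variable $z$ and is given by
\begin{equation}
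U_\tau=1+\sum_{n\ge1}\int\prod_{i=1}^n\frac{d\tau_i}{\tau_i}\,[\Gamma(\tau_n)\cdot\cD]\cdots[\Gamma(\tau_1)\cdot\cD],
\end{equation}
the integrals running over $\tau<q\tau_1$ and $\tau_i<q\tau_{i+1}$. By Eqs.~\eqref{shell} and \eqref{cauchy}, the $i$th factor has norm at most $M\omega(\tau_i)^{1/2}$. As a map from bounded holomorphic functions on $\Omega_\tau$ to those on $\Omega_\infty$, $U_\tau$ therefore satisfies
\begin{equation}
\|U_\tau-1\|\le\exp\left[M\int_\tau^\infty\frac{dt}{t}\,\omega(t)^{1/2}\right]-1\le M\min(1,\tau^{-1/4}).\label{U}
\end{equation}
The two terms of Eq.~\eqref{source} give $\delta C(\infty)/\delta f=v_1+v_2$, where
\begin{align}
\widetilde v_1(\kk)&=\int_0^\infty\frac{d\tau}{\tau}\,\psi(\tau k)\,G\bigl(\tau,\ft(\kk)\bigr),
&G(\tau,s)&=U_\tau F(z,s,f_{q\tau},J(\tau)),\label{v1}\\
v_2&=\int_0^\infty\frac{d\tau}{\tau}\,(m_\tau-K_{q\tau}*m_\tau),
&m_\tau&=U_\tau\langle\delta F/\delta\bar f\rangle_\tau .\label{v2}
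\end{align}
Equations~\eqref{shell}, \eqref{cauchy}, and \eqref{U} also hold for $Y$-valued functions, so $\|m_\tau\|_Y\le M\omega(\tau)$. Since $\int K_\ell=1$ and $\|K_\ell\|_1$ is independent of $\ell$, it follows that $v_2\in Y$ and $\int v_2=0$.

To analyze $v_1$, set $G(\infty,s)=F(z,s,f,J(\infty))$. Then
\begin{equation}
|G(\tau,s)|\le M\tau^{1/4}\quad(\tau\le1),\qquad
|G(\tau,s)-G(\infty,s)|\le M\tau^{-1/4}\quad(\tau\ge1).\label{G}
\end{equation}
The first bound follows from Eqs.~\eqref{eps} and \eqref{gronwall}. For the second we use Eq.~\eqref{U} and $|J(\tau)-J(\infty)|\le M\tau^{-1/4}$. In addition, along the segment from $f$ to $f_\ell$, the function $F$ changes by at most $\sup\|\delta F/\delta\bar f\|_1\,\|K_\ell*f\|_\infty\le M\ell^{-d}$. Now rewrite Eq.~\eqref{v1} as
\begin{equation}
\widetilde v_1=\widetilde K_1\,G(\infty,\ft)+\int_0^\infty\frac{d\tau}{\tau}\,\widetilde\Psi_\tau\left[G(\tau,\ft)-\Theta(\tau-1)G(\infty,\ft)\right],\label{v1b}
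\end{equation}
where $\Theta$ is the step function. By Wiener's lemma and Cauchy's formula,\cite{noteW} $\widetilde\Psi_\tau\Phi(\ft)$ is the transform of a function of $L^1$ norm at most $M\sup|\Phi|$, and the same is true of $\widetilde K_1\Phi(\ft)$. Equation~\eqref{G} then shows that Eq.~\eqref{v1b} converges in $L^1$. Evaluating it at $\kk=0$, where every $\widetilde\Psi_\tau$ vanishes, we obtain the central identity
\begin{equation}
\int d\rr\,\frac{\delta C(\infty)}{\delta f(\rr)}=G\bigl(\infty,\ft(0)\bigr)=D\bigl(\rho,\ft(0);f;C(\infty)\bigr)\qquad(\lambda=1).\label{key}
\end{equation}

The function $v_1$ is also bounded and continuous on $r\ge r_0$, for any $r_0>0$. The part $\tau\ge1$ of Eq.~\eqref{v1} is bounded and has compact support in $\kk$. For $\tau\le1$, write $G=G_0+G_1s+G_2(s)s^2$, with coefficients of order $\tau^{1/4}$. In real space these coefficients multiply terms bounded, respectively, by $\sup_{r\ge r_0}|\Psi_\tau|\le M$, by $\|\Psi_\tau*f\|_\infty\le M\tau^{-d/p}\le M\tau^{-1/8}$, and by $M\|f\|_2^2$. The integral over $\tau$ thus converges uniformly.

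Three further properties hold for every iterate of Eq.~\eqref{flow}, by induction, and hence for the limit. First, if the defect at $C=0$ is $O(\rho^n)$ for all $s$ and $f$, then $C=O(\rho^n)$, because $C$ enters $D$ only through $\rho^2C''$ and $\lambda\partial_\lambda C$. Equation~\eqref{parent} gives $n\ge3$, so Eq.~\eqref{theory} is regular at $\rho=0$, and Eq.~\eqref{var} is proved. Second, the substitutions $\tau\to\alpha\tau$, $\kk\to\kk/\alpha$, $s\to\alpha^ds$ give $C(\alpha\ell;\rho,\lambda;f^\alpha)=\alpha^{-d}C(\ell;\alpha^d\rho,\lambda;f)$, which proves Eq.~\eqref{scale}. Third, $C$ depends on $\lambda$ and $f$ only through $\lambda f$, so that $\int d\rr\,f\,\delta C/\delta f=\lambda\partial_\lambda C$. Combining this with Eqs.~\eqref{key} and \eqref{defect}, we find
\begin{equation}
\rho S(0)=\Sigma+2\int d\rr\,(1+f)\frac{\delta C(\infty)}{\delta f}
=\Sigma+2D+2\lambda\frac{\partial C(\infty)}{\partial\lambda}
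=\frac{\rho}{1-\rho\ft(0)-\rho R''}.
\end{equation}
This is Eq.~\eqref{sum}, and so the compressibility route holds.

The energy route follows from Eq.~\eqref{var}, since $f$ is differentiable in $X$ with respect to $\beta$ and $\partial f/\partial\beta$ is bounded.\cite{noteB} The virial route needs more care, because $f^\alpha$ is continuous in $X$ but need not be differentiable. Choose $r_0$ so that $f$ is Lipschitz on $r\le3r_0$. The function $w$ depends holomorphically on $f$ when paired with test functions, and it is locally bounded in the norm $\|w\|_1+\sup_{r\ge r_0}|w|$. By Cauchy's inequality it is Lipschitz in $f$ in that norm. Consequently, with $\cA^{\rm exc}=\cA-\cA_{\rm id}$,
\begin{equation}
\cA^{\rm exc}(\rho;f^\alpha)-\cA^{\rm exc}(\rho;f)=-\frac{\rho^2}{2}\int d\rr\,(1+\bar w_\alpha)(f^\alpha-f),
\end{equation}
where $\bar w_\alpha$, the average of $w$ over the segment from $f$ to $f^\alpha$, tends to $w$ in that norm as $\alpha\to1$. The quotient $(f^\alpha-f)/(\alpha-1)$ is bounded in $L^1$ and converges to the measure $-\rr\cdot\nabla f$ against bounded continuous functions. On $r\le2r_0$ it also converges boundedly almost everywhere. We may therefore divide by $\alpha-1$ and pass to the limit. Equation~\eqref{scale} gives
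\begin{equation}
\frac{\rho^2}{2}\int d\rr\,y\,\rr\cdot\nabla f=d\left(\rho\cA^{{\rm exc}\prime}-\cA^{\rm exc}\right)=d\,(\beta P-\rho),
\end{equation}
which is Eq.~\eqref{virial}. The proof is complete.

The completion retains the limits in which its parent is accurate. The defect at $C=0$ is $O(\rho^4)$ for LDH and HNC, and $O(\rho^{N+1})$ for LDH$_N$. The first two completions thus have the exact virial coefficients $B_2$ and $B_3$. The third has the exact $B_2,\dots,B_N$, and the exact $y$ through order $\rho^{N-2}$. In case (b), Eq.~\eqref{highT} shows that the corrections to $w$ and to $\cA/\rho$ are $O(\beta^2)$ at fixed $\beta\rho$, one order beyond the LDH terms.

As an illustration, we compute $B_4$ for the completed LDH theory. Let $T_n(\ell)=\int_\kk\ft_\ell^{\,n}$ and $t_n(\tau)=\int_\kk\psi(\tau k)\ft^n$. Expanding Eq.~\eqref{defect} at $f_\ell$ gives $D=\rho^4(T_4/4+sT_3)+O(\rho^5)$ for $C=0$. A term $\rho^4\lambda^j$ in $C$ feeds back with the factor $6-j$, so at this order the iteration stops after two steps:
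\begin{equation}
\begin{gathered}
B_4=-3\left[\frac{T_4(\infty)}{8}+Q(\infty)+\int_0^\infty\frac{d\tau}{\tau}\,t_1(\tau)Q(q\tau)\right],\\
Q(\ell)=\int_0^\ell\frac{d\tau}{\tau}\left[\frac{t_1(\tau)T_4(q\tau)}{4}+\frac{t_2(\tau)T_3(q\tau)}{2}\right].
\end{gathered}
\end{equation}
The first term is the LDH energy--virial value. The other two have the same degrees in $f$ as the five-bond and six-bond Mayer diagrams, but involve only $\ft$ and ordered integrals over shells.

For a potential of finite range, one could make the three equations of state agree simply by adding to the LDH $g$ a fitted bump beyond that range. The completion does more: it also has the proper structure at small nonzero $k$. Only $\tau\ge1/k$ contributes to $\widetilde v_1(\kk)$ and $\widetilde v_2(\kk)$, so Eq.~\eqref{G} gives $\widetilde v_1+\widetilde v_2=G(\infty,\ft(\kk))+O(k^{1/4})$. For the LDH parent this means
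\begin{equation}
S(\kk)=\frac{1}{1-\rho\ft(\kk)-\rho R''}+\rho\int d\rr\,fw\,(\cos\kk\cdot\rr-1)+O(k^{1/4}).
\end{equation}
The integral is at most $k\|w\|_1\sup r|f|$ in absolute value. When that supremum is finite, therefore,
\begin{equation}
S(\kk)=\left\{S(0)^{-1}+\rho\left[\ft(0)-\ft(\kk)\right]\right\}^{-1}+O(k^{1/4}).\label{kac}
\end{equation}
In case (a), the error constant depends on $f$ only through $\|f\|$ and $\sup r|f|$. Both stay bounded when a smooth, rapidly decaying tail $\gamma^d\phi_1(\gamma\rr)$ is added to the potential and $\gamma\to0$. Equation~\eqref{kac} then remains valid for $k\sim\gamma$, where the bracket is of order one, and it is the known Kac-limit form of the structure factor.\cite{Kac}

The construction extends to mixtures, where there are further conditions to meet. \emph{For the parents LDH and LDH$_N$, any finite number of species, and sufficiently small densities $\rho_i$, the completion satisfies the energy and virial routes, all the Kirkwood--Buff relations,\cite{KB} and the chemical-potential route.\cite{mu}} The last two are
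\begin{gather}
\rho_i\delta_{ij}+\rho_i\rho_j\int d\rr\,h_{ij}=\left[(\cA'')^{-1}\right]_{ij},\label{KBeq}\\
\beta\mu^{\rm exc}=-\rho\int_0^1d\xi\int d\rr\,y_{12}^{(\xi)}\frac{\partial f_{12}^{(\xi)}}{\partial\xi}.\label{mueq}
\end{gather}
In Eq.~\eqref{KBeq}, the double prime denotes the Hessian in the densities. In Eq.~\eqref{mueq}, $\mu^{\rm exc}$ is the excess chemical potential of the pure fluid 1, and species 2 is a solute at infinite dilution. Its Mayer function $f_{12}^{(\xi)}$ goes from $0$ to $f$ along a continuously differentiable path in $X\cap L^\infty$, for instance $\xi f$.

To prove this, let $f$, $s$, and $\lambda$ be symmetric matrices, with $\lambda$ multiplying entry by entry, and let $\varrho={\rm diag}(\rho_i)$. Put $L=[1-\varrho(s+R^{0\prime\prime}+C'')]^{-1}$ and $\chi=L\varrho$. The LDH parent is the trace of the matrix form of $R^0$ in Eq.~\eqref{LDH}, with $\Sigma_{ij}=[(1-\varrho s)^{-1}\varrho]_{ij}+\rho_i\rho_j\int f_{ij}w^0_{ij}$, and LDH$_N$ is obtained from it as before. Define
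\begin{equation}
D_{ij}=\tfrac12(\chi_{ij}-\Sigma_{ij})-E_{ij}C,\qquad
E_{ij}=\frac{1+\delta_{ij}}{2}\,\lambda_{ij}\frac{\partial}{\partial\lambda_{ij}},
\end{equation}
and replace $\lambda D\,ds$ in Eq.~\eqref{flow} by $\sum_{ij}\lambda_{ij}D_{ij}\,ds_{ij}$. This differential form is closed, because $\sum_{ij}\chi_{ij}ds_{ij}=d\ln\det L$ and the same applies order by order to $\Sigma$. The variation of the upper limit therefore gives $\lambda_{ij}D_{ij}$, as it did for one component. The estimates of case (a) carry over with disks replaced by polydisks and Wiener's lemma replaced by power series. Writing $\delta C=\sum_{ij}\int v_{ij}\,\delta f_{ij}$, we get $\int v_{ij}=D_{ij}$ and $\int f_{ij}v_{ij}=E_{ij}C$, and Eq.~\eqref{KBeq} follows. The energy and virial routes follow as above.

For $y_{ij}$ to be regular at zero densities, $v_{ij}$ must be divisible by $\rho_i\rho_j$. Suppose that the derivatives of an iterate $C$ with respect to $f_{ij}$ and $\lambda_{ij}$ are divisible, as those of $R^0$ and $\Sigma$ are. Then $D_{ij}$ is divisible, since both $\chi_{ij}$ and $\Sigma_{ij}$ equal $\rho_i\delta_{ij}$ plus a divisible term. The same derivatives of every $D_{ab}$ are divisible too, because
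\[
\delta\chi=L\varrho\,\delta(s+R^{0\prime\prime}+C'')\,\varrho L^{T},
\]
and the operators $\rho_a\rho_b\,\partial^2/\partial\rho_a\partial\rho_b$ and $E_{ab}$ preserve divisibility. The property thus passes to the next iterate.

It follows that the right-hand side of Eq.~\eqref{mueq} is the change in $\partial\cA^{\rm exc}/\partial\rho_2$ at $\rho_2=0$ between $\xi=0$ and $\xi=1$, and that this derivative does not depend on $f_{22}$. At $\xi=0$ we choose $f_{22}=0$. No iterate then depends on $\rho_2$, and the derivative vanishes. At $\xi=1$ we choose $f_{22}=f$ and restrict to $\lambda_{ij}=\lambda$. Then $\sum_{ij}D_{ij}$ is the one-component defect at density $\rho_1+\rho_2$, so every iterate is that of the pure fluid, and the derivative equals $\beta\mu^{\rm exc}$. This proves Eq.~\eqref{mueq}.

We end with some comments on the origin and the limits of these results. The idea of including fluctuations shell by shell, with a running compressibility in the ring sum, belongs to HRT\cite{HRT} and to the renormalization group of Wegner and Houghton.\cite{WH} In HRT, however, the sum rule is imposed on an ansatz for the direct correlation function. Here $y$ is the functional derivative of the final free energy, and the sum rule is a consequence of the order in which the shells are added. The other two ingredients are the amplitude $\lambda$, which allows Mayer bonds and hence hard cores, and the delay $q$, which gives convergence for either sign of $\ft$.

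We have proved nothing about the critical region, and no numerical test of accuracy is reported. As in LDH itself, $g$ is not guaranteed to be positive. We have shown that $y$ is bounded near $\rr=0$ only for smooth potentials and, with the LDH parent, for step potentials such as PSW in $d\le3$;\cite{note0} for hard cores that region does not affect $g$.

Finally, $q$ and $\psi$ are conventions, and every choice for which Eq.~\eqref{small} holds gives a fully consistent theory. In case (c), Eqs.~\eqref{shell} and \eqref{gronwall} show that $C(\infty)\to0$ as $q\to0$. Fully consistent theories therefore come arbitrarily close to the energy--virial equation of state of the parent, whether or not that equation is accurate. Agreement among the routes, even for all potentials at once, does not certify accuracy.

\begin{thebibliography}{99}
\bibitem{Hansen} J.-P. Hansen and I. R. McDonald, \emph{Theory of Simple Liquids}, 3rd ed. (Academic, London, 2006).
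\bibitem{Morita} T. Morita, Prog. Theor. Phys. \textbf{23}, 829 (1960).
\bibitem{Santos07} A. Santos, J. Chem. Phys. \textbf{126}, 116101 (2007).
\bibitem{SFG} A. Santos, R. Fantoni, and A. Giacometti, J. Chem. Phys. \textbf{131}, 181105 (2009).
\bibitem{functional} W. Olivares and D. A. McQuarrie, J. Chem. Phys. \textbf{65}, 3604 (1976); R. Fantoni and G. Pastore, arXiv:cond-mat/0304449. For the Debye--H\"uckel model, see R. Piron and T. Blenski, arXiv:1608.08430.
\bibitem{Manzano} A. Santos and G. Manzano, J. Chem. Phys. \textbf{132}, 144508 (2010).
\bibitem{tuned} F. J. Rogers and D. A. Young, Phys. Rev. A \textbf{30}, 999 (1984); C. Caccamo, G. Pellicane, D. Costa, D. Pini, and G. Stell, Phys. Rev. E \textbf{60}, 5533 (1999); T. Tsednee and T. Luchko, Phys. Rev. E \textbf{99}, 032130 (2019).
\bibitem{SCOZA} J. S. H{\o}ye and G. Stell, J. Chem. Phys. \textbf{67}, 439 (1977). For bounded potentials, see B. M. Mladek, G. Kahl, and M. Neumann, J. Chem. Phys. \textbf{124}, 064503 (2006).
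\bibitem{HRT} A. Parola and L. Reatto, Adv. Phys. \textbf{44}, 211 (1995).
\bibitem{Reiner} A. Reiner and J. S. H{\o}ye, arXiv:cond-mat/0508472; J. S. H{\o}ye and A. Reiner, arXiv:cond-mat/0610814.
\bibitem{FRG} \emph{Functional renormalization group for classical liquids without recourse to hard-core reference systems: A study of three-dimensional Lennard-Jones liquids}, arXiv:2510.16710.
\bibitem{noteLDH} For LDH, the transforms of $\delta R^0/\delta f$ and $\delta\Sigma/\delta f$ are $\ft^2$ times polynomials in $\rho$ and $(1-\rho\ft)^{-1}$. Since $f*f\in Y$, it suffices to bound $(1-\rho\ft)^{-1}$ in the algebra $W$ of constants plus transforms of $L^1$ functions. Such a bound extends to a neighborhood of fixed width by the Neumann series, which also settles the case of small $|\rho|$. Now let $\rho_1\max I<1$. The members of $\cF$ have transforms with values in $I$. Those with $\ell\le\ell_0$ form a precompact set, so Wiener's lemma gives a uniform bound for them. For large $\ell$, write
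\[
1-\rho\ft(1-\theta\widetilde K_\ell)=(1-\rho\ft)\left[1+\theta\widetilde K_\ell\,\frac{\rho\ft}{1-\rho\ft}\right].
\]
Replacing $\ft$ by $\ft(0)$ inside the bracket changes it by $o(1)$ in $W$. The resulting function is invertible, and the norm of its inverse is independent of $\ell$ by dilation.
\bibitem{noteHNC} For HNC, $y^0=e^\zeta$, where $h=(1+f)e^\zeta-1$ and $\widetilde\zeta=\rho\widetilde h^2/(1+\rho\widetilde h)$. For $f$ in a ball of $X_0$ and small $|\rho|$, this is a holomorphic contraction for $\zeta\in Y$. Let $T$ be multiplication by $1-(1+\rho\widetilde h)^{-2}$ in Fourier space. It maps $L^1\cap L^2$ to $Y$ with norm $O(\rho)$, and $\delta\zeta=(1-Tg)^{-1}Ty^0\delta f$. The map $\delta f\mapsto\delta y^0=y^0\delta\zeta$ is symmetric, so $w^0\in Y$ is a functional derivative. Moreover, $\delta(c-f)=w^0\delta f+h\,\delta\zeta$, so the derivative of $\int(c-f)$ is $w^0+y^0(1-Tg)^{-1}Th\in Y$.
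\bibitem{noteN} LDH$_N$ differs from LDH by a polynomial in $\rho$, $s$, and finitely many irreducible Mayer integrals. For a connected diagram with $b$ bonds, choose one spanning tree through each bond. H\"older's inequality over these $b$ trees bounds the integral by a product of norms $\|f\|_a$ with $1\le a\le b$. Applied to a diagram with one bond deleted or contracted, this bounds the functional derivative in $L^1$ or $L^\infty$, respectively. Continuity follows by approximating $f$ with continuous functions of compact support.
\bibitem{Nirenberg} L. Nirenberg, J. Differential Geom. \textbf{6}, 561 (1972).
\bibitem{noteW} Wiener's lemma states that $(s-\ft)^{-1}\in W$ if $f\in L^1$ and $s$ lies outside the closure of the range of $\ft$; see W. Rudin, \emph{Fourier Analysis on Groups} (Interscience, New York, 1962). Integrating $\Phi(s)(s-\ft)^{-1}$ on a fixed contour around $I$ gives $\|\Phi(\ft)\|_W\le M\sup|\Phi|$, uniformly for $f$ in a small ball.
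\bibitem{noteB} For $\beta$ near $\beta_0$, the first two derivatives of $f$ with respect to $\beta$ are uniformly Lipschitz functions of the Mayer function at $\beta_0/2$, and they vanish where it does. They inherit its bounds and are therefore bounded in $X\cap L^\infty$.
\bibitem{Kac} P. C. Hemmer, J. Math. Phys. \textbf{5}, 75 (1964); J. L. Lebowitz, G. Stell, and S. Baer, J. Math. Phys. \textbf{6}, 1282 (1965).
\bibitem{KB} J. G. Kirkwood and F. P. Buff, J. Chem. Phys. \textbf{19}, 774 (1951).
\bibitem{mu} J. G. Kirkwood, J. Chem. Phys. \textbf{3}, 300 (1935); A. Santos, Phys. Rev. Lett. \textbf{109}, 120601 (2012).
\bibitem{WH} F. J. Wegner and A. Houghton, Phys. Rev. A \textbf{8}, 401 (1973).
\bibitem{note0} The only term of $v_1$ that may be unbounded is $\int_0^1G(\tau,0)\Psi_\tau\,d\tau/\tau$. It is bounded and continuous if $G(\tau,0)=O(\tau^a)$ with $a>d$. If $k^{d+1}\ft\in L^2$, then $\epsilon(\tau)$ and $J(\tau)$ are $O(\tau^{d+1})$, which suffices. For LDH with $|\ft|\le Mk^{-(d+1)/2}$, as for spherical step potentials, $\epsilon=O(\tau^{(d+3)/2})$, and Eq.~\eqref{gronwall} gives $J=O(\tau^{(d+3)/2+1/4})$. The term linear in $T_3$ cancels in the defect at $s=0$, $C=0$, leaving $O(\tau^{d+2})$. Hence $a>d$ for $d\le3$.
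\end{thebibliography}

\end{document}
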